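# Covering numbers and Hausdorff measures of definable metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maříková and Walsberg proved that the Hausdorff and packing dimensions of a metric space definable in an o-minimal expansion of the real field agree, lie in the field of powers, and depend definably on parameters. For polynomially bounded structures we describe the covering numbers and the Hausdorff measure themselves, up to constants and uniformly in parameters. The covering numbers of a totally bounded space have exact order $\varepsilon^{-s}\log^k(1/\varepsilon)$, and the Hausdorff measure in the critical dimension is positive and σ-finite. The Minkowski, Assouad and lower dimensions are definable and, when finite, lie in the field of powers. The Minkowski dimension exists and is definable in every exponentially bounded structure. All results hold for quasi-metrics.

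## 1. Introduction

Let $\mathcal R$ be an o-minimal expansion of the real field, with field of powers $\Lambda$. "Definable" allows parameters, and $\dim$ is o-minimal dimension.

The structure is *polynomially bounded* if every definable function of one variable is eventually bounded by a power. It is *exponentially bounded* if every such function is eventually bounded by an iterate of $\exp$. The latter class includes $\mathbb R_{\exp}$, $\mathbb R_{\mathrm{an},\exp}$ and the Pfaffian closure of any polynomially bounded structure [LMS]. To my knowledge, no o-minimal expansion of the real field is known to lie outside it (cf. [Fu]).

A *quasi-metric* on $X$ is a symmetric function $d:X^2\to[0,\infty)$, vanishing exactly on the diagonal, such that for some $Q\ge2$
$$d(x,z)\le Q\max\{d(x,y),d(y,z)\}.$$
Metrics satisfy this with $Q=2$. For a definable family $(X_a,d_a)_{a\in A}$ we fix an admissible definable function $Q=Q(a)$, for instance the least one. We assume no continuity, compactness or doubling property.

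Let $B(x,r)$ be the closed ball. Let $N(X,\varepsilon)\le\infty$ be the least number of sets of diameter at most $\varepsilon$ that cover $X$. Put
$$N^+(X,\varepsilon)=\sup_{x,\ R>0}N(B(x,R),\varepsilon R),\qquad N^-(X,\varepsilon)=\inf_{x,\ 0<R\le \operatorname{diam}X}N(B(x,R),\varepsilon R),$$
with $N^-=1$ for a point. The Minkowski, Assouad and lower dimensions are
$$\dim_M=\lim_{\varepsilon\to0}\frac{\log N}{\log(1/\varepsilon)},\qquad \dim_A=\limsup_{\varepsilon\to0}\frac{\log N^+}{\log(1/\varepsilon)},\qquad \dim_L=\liminf_{\varepsilon\to0}\frac{\log N^-}{\log(1/\varepsilon)}.$$
The first limit need not exist for a general space. The packing dimension $\dim_P$ is the infimum, over countable covers, of the supremum of the upper Minkowski dimensions of the pieces. We write $\dim_H$ and $\mathcal H^s$ for Hausdorff dimension and measure.

### Previous results

The best general result I know is due to Maříková and Walsberg [MW], building on Walsberg's thesis [W]. In a definable family of metric spaces, $\dim_H X_a$ is a definable function of $a$ with values in $\Lambda\cup\{\infty\}$. It takes finitely many values if $\mathcal R$ is polynomially bounded. The published version of 2024 adds that $\dim_H=\dim_P$.

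Finer results are known for special metrics.

- For the Euclidean metric, the usual dimensions agree with $\dim$ (see Hieronymi and Miller [HM]). Comte, Lion and Rolin [CLR] describe volumes in subanalytic families.
- Ghezzi and Jean [GJ] study Hausdorff dimension and measure in singular sub-Riemannian manifolds.
- Colin de Verdière, Hillairet and Trélat [CHT] prove a power-log Weyl law for compact analytic sub-Riemannian manifolds. Through the Fefferman–Phong estimate, it gives the order of the covering numbers of the whole manifold.

The dimensions treated in [MW] are countably stable, so they can be computed at generic points of strata. Covering numbers also depend on how the metric degenerates near the boundary of a stratum. Section 7 gives a space with $\dim_H=2$, $\dim_M=3$ and $\dim_A=4$.

### New results

Let $\mathcal L_n$ be the class of finite sums of functions
$$f\cdot\prod_{j=1}^n(1+\log g_j),$$
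where $f$ is definable with values in $[0,\infty]$ and each $g_j$ is definable with values in $[1,\infty)$.

**Theorem A.** *Let $\mathcal R$ be polynomially bounded. Let $(X_a,d_a)_{a\in A}$ be a definable family of nonempty quasi-metric spaces with $\dim X_a\le n$.*

1. *There are $\Phi\in\mathcal L_n$ and a constant $K$ such that, for all $a\in A$ and $\varepsilon>0$,*
$$Q^{-K}N(X_a,Q^K\varepsilon)\le\Phi(a,\varepsilon)\le Q^KN(X_a,\varepsilon).$$

2. *There is a finite definable partition of $A$ such that on each part either $N(X_a,\varepsilon)=\infty$ for all small $\varepsilon$, or*
$$N(X_a,\varepsilon)\asymp_a\varepsilon^{-s}\log^k(1/\varepsilon)\qquad(\varepsilon\to0)$$
*for a fixed $s\in\Lambda$ and a fixed integer $0\le k\le n$. The same statement holds for $N^+$.*

3. *The dimension $\dim_MX_a$ exists. Each of $\dim_MX_a$, $\dim_AX_a$ and $\dim_LX_a$ is a definable function of $a$ with finitely many values, all in $\Lambda\cup\{\infty\}$.*

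4. *Suppose $h(a)=\dim_HX_a$ is finite for all $a$. Then $\mathcal H^{h(a)}$ is nonzero and σ-finite on $X_a$. There are $\Psi\in\mathcal L_n$ and a constant $K$ with*
$$Q^{-K}\Psi(a)\le\mathcal H^{h(a)}(X_a)\le Q^K\Psi(a).$$
*In particular, finiteness of $\mathcal H^{h(a)}(X_a)$ is a definable condition on $a$.*

**Theorem B.** *If $\mathcal R$ is exponentially bounded, then in every definable family of nonempty quasi-metric spaces, $\dim_MX_a$ exists in $[0,\infty]$ and is a definable function of $a$.*

To my knowledge, Theorems A and B are new even for compact semialgebraic metric spaces. The bound $k\le n$ is sharp. Parts 2 and 4 of Theorem A fail in every structure that is not polynomially bounded (Section 7).

We also extend the theorem of [MW] to quasi-metrics. The proof needs neither their topological dichotomy nor nonarchimedean measure theory.

**Theorem C.** *Let $\mathcal R$ be any o-minimal expansion of the real field. In every definable family of nonempty quasi-metric spaces, $\dim_HX_a=\dim_PX_a$. This is a definable function of $a$ with values in $\Lambda\cup\{\infty\}$, and it takes finitely many values if $\mathcal R$ is polynomially bounded.*

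I do not know whether Theorem B needs its growth hypothesis, or whether $\dim_A$ and $\dim_L$ remain definable when $\exp$ is definable.

The main tool is a slicing lemma for weighted packings. It replaces counting by integration, one coordinate at a time.

## 2. Preliminaries

We use $0\cdot\infty=0$. The notation $f\asymp g$ means $C^{-1}g\le f\le Cg$ with $C$ independent of all parameters, while $\asymp_a$ allows $C$ to depend on $a$. Topological terms refer to the Euclidean topology unless $d$ is mentioned.

We freely use cell decomposition, monotonicity and definable choice [vdD]. A definable subset of $\mathbb R^n$ is Lebesgue null exactly when it has dimension less than $n$. In a definable family of subsets $I\subseteq\mathbb R$, the number of components is bounded and the length $|I|$ is definable.

Cell decomposition gives the following reduction.

**(R)** After a finite definable partition of $A$, the set $X_a$ is a disjoint union of a fixed number of definable pieces. Each piece is in definable bijection, uniformly in $a$, with an open subset of $(0,1)^j$ for some $j\le\dim X_a$. We transport $d_a$ along these bijections.

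We also use three published results.

**(F1)** [M1] If $\mathcal R$ is not polynomially bounded, then $\exp$ is definable, so $\Lambda=\mathbb R$.

**(F2)** [M2, Proposition 5.2] Let $\mathcal R$ be polynomially bounded and $f:A\times(0,1)\to[0,\infty]$ definable. Then $A$ has a finite definable partition such that on each part one of the following holds as $\varepsilon\to0$: $f(a,\varepsilon)$ is eventually $0$; it is eventually $\infty$; or $f(a,\varepsilon)\sim c(a)\varepsilon^\lambda$, with $\lambda\in\Lambda$ fixed and $c>0$ definable.

**(F3)** [DS, Theorem 2.1] Let $\mathcal R$ be polynomially bounded, and let $f_1,\dots,f_l$ be definable real functions on a definable subset of $A\times\mathbb R$. That set has a finite partition into cells on each of which
$$f_i(a,t)=c_i(a)\,|t-\theta(a)|^{\lambda_i}u_i(a,t),\qquad \tfrac12\le u_i\le2.$$
Here $\lambda_i\in\Lambda$, the functions $c_i,\theta,u_i$ are definable, and $t-\theta(a)$ is nonzero and of constant sign.

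## 3. Weighted packings and slicing

A *weight* is a function $\omega:X\to[0,\infty]$. Its *support* is $\{\omega>0\}$. A set is *$r$-separated* if its distinct points are at distance greater than $r$. Put
$$P(X,\omega,r)=\sup\Big\{\sum_{x\in F}\omega(x):F\subseteq X\text{ finite and }r\text{-separated}\Big\}.$$
A ball of radius $r$ has diameter at most $Qr$. Considering maximal separated sets, we get
$$N(X,Qr)\le P(X,1,r)\le N(X,r).\tag{3.1}$$
We also have
$$d(x,y),\,d(y,y'),\,d(y',x')\le r\ \Longrightarrow\ d(x,x')\le Q^2r.\tag{3.2}$$

**Lemma 3.1 (slicing).** *Let $\rho\ge r>0$, let $(X_t)_{t\in\mathbb R}$ be subsets of $X$, and let $\mu$ be Lebesgue or counting measure on $\mathbb R$. Suppose that measurable functions $p_x,q_x:\mathbb R\to[0,\infty)$ are given for $x\in\operatorname{supp}\omega$, such that:*

*(i) $\int p_x\,d\mu=1$, and $B(x,\rho)$ meets $X_t$ whenever $p_x(t)>0$;*

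*(ii) $\int q_z\,d\mu\le C$, and $p_x\le q_z$ whenever $d(x,z)\le r$.*

*Define a weight on $X_t$ by*
$$\omega_t(y)=\sup\{\omega(x)p_x(t):x\in B(y,\rho)\cap\operatorname{supp}\omega\},\qquad\sup\emptyset=0.$$
*Let $r'\ge Q^2\rho$, and let $W:\mathbb R\to[0,\infty]$ be measurable.*

*(a) If $W(t)\ge P(X_t,\omega_t,r')$ for all $t$, then $\int W\,d\mu\ge P(X,\omega,Q^2r')$.*

*(b) If $W(t)\le P(X_t,\omega_t,r')$ for all $t$, then $\int W\,d\mu\le2C\,P(X,\omega,r)$. If in addition all $p_x\le1$, then $\sup W\le2P(X,\omega,r)$.*

*Proof.* (a) Let $F\subseteq\operatorname{supp}\omega$ be finite and $Q^2r'$-separated. Fix $t$. For each $x\in F$ with $p_x(t)>0$, choose $y_x\in B(x,\rho)\cap X_t$. By (3.2), these points are distinct and $r'$-separated. Hence $\sum_{x\in F}\omega(x)p_x(t)\le W(t)$. Integrate over $t$.

(b) We may assume $0<P(X,\omega,r)<\infty$, so that $0<w:=\sup\omega<\infty$. Choose $Z_1\subseteq Z_2\subseteq\cdots$ with $Z_j$ a maximal $r$-separated subset of $\{\omega>2^{-j}w\}$. Each $Z_j$ is finite, and their union $Z$ satisfies
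$$\sum_{z\in Z}\omega(z)\le P(X,\omega,r).$$
For $x\in\operatorname{supp}\omega$, take the first $j$ with $\omega(x)>2^{-j}w$. Maximality gives $z(x)\in Z_j$ with $d(x,z(x))\le r$, and then $\omega(x)\le2\omega(z(x))$.

Let $G\subseteq\operatorname{supp}\omega_t$ be finite and $r'$-separated. For $y\in G$, choose any $x_y\in B(y,\rho)\cap\operatorname{supp}\omega$. Then $d(y,z(x_y))\le Q\rho$. Since $r'\ge Q^2\rho$, the points $z(x_y)$ are distinct. Therefore
$$\sum_{y\in G}\omega(x_y)p_{x_y}(t)\le2\sum_{z\in Z}\omega(z)q_z(t).$$
Taking suprema over the $x_y$ and over $G$ shows that the right side bounds $W(t)$. Integration gives the first claim. If all $p_x\le1$, the same inequality holds with $q_z$ replaced by $1$, which gives the second. ∎

Now consider a definable family of weighted spaces, possibly empty, and definable functions $r(a)>0$ and $\Theta(a)\ge Q(a)$. Call $\Phi:A\to[0,\infty]$ a ***$\Theta$-estimate at scale $r$*** if there is a constant $K\geq 0$ such that, for all $a$,
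$$P(X_a,\omega_a,Q^Kr)\le\Theta^K\Phi(a),\qquad\Phi(a)\le\Theta^KP(X_a,\omega_a,r).$$

Estimates can be glued over a finite partition of $A$, and replaced by $\asymp$-equivalent functions. If $\omega$ is a finite sum of weights, the sum of their estimates is an estimate for $\omega$. In particular, the pieces in (R) can be treated separately.

Lemma 3.1 immediately gives the following.

**Corollary 3.2.** *Suppose the hypotheses of Lemma 3.1 hold in a definable family, with $\rho=Q^jr$ and $C\le\Theta^{j'}$ for constants $j,j'\geq 0$. Let $W(a,t)$ be measurable in $t$ and a $\Theta$-estimate for $(X_t,\omega_t)$ at scale $Q^2\rho$. Then $\int W\,d\mu(t)$ is a $\Theta$-estimate for $(X,\omega)$ at scale $r$. If all $p_x\le1$, so is $\sup_tW+\int W\,d\mu(t)$.*

## 4. Covering numbers in polynomially bounded structures

In this section $\mathcal R$ is polynomially bounded. Note that $\mathcal L_k\subseteq\mathcal L_{k+1}$, and that $\mathcal L_k$ is closed under extension by zero and under gluing over finite definable partitions.

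### Integrals, suprema and limits

Integrating by means of a preparation theorem is the method of [CLR]. Approximate suprema of constructible functions in the subanalytic setting are treated in [BSV]. Our terms are nonnegative, which permits a short argument in any polynomially bounded structure.

**Lemma 4.1.** *Let $W\in\mathcal L_k$ be a function on $A\times\mathbb R$. Then $\int W\,dt$ is $\asymp$ to a function in $\mathcal L_{k+1}$. Both $\sup_tW$ and $\sum_tW$ are $\asymp$ to functions in $\mathcal L_k$.*

*Proof.* It suffices to treat one term $W=f\prod_j(1+\log g_j)$.

If $\{t:f(a,t)>0\}$ is infinite, it is uncountable and $\sum_tW=\infty$. Otherwise it has boundedly many elements, which are definable functions of $a$. This handles the sum.

For the integral and the supremum, the set where $f\in\{0,\infty\}$ contributes a definable function with values in $\{0,\infty\}$. On the remaining set, apply (F3) to $f$ and the $g_j$. A cell whose fibres are points contributes $0$ to the integral and a function in $\mathcal L_k$ to the supremum.

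On any other cell, substitute $|t-\theta(a)|=e^v$. Then $v$ ranges over an interval $(p,q)$, where $e^p,e^q\in[0,\infty]$ are definable in $a$. We have $f\asymp c(a)e^{\lambda v}$, and
$$1+\log g_j\asymp L_j(v):=1+\log\big(2c_j(a)e^{\lambda_jv}\big)\ge1.$$
Each $L_j$ is affine with fixed slope $\lambda_j$. So $\Pi=\prod_jL_j$ satisfies
$$\Pi(v')\le C(1+|v-v'|)^k\,\Pi(v)\qquad\text{for finite }v,v'\in[p,q].\tag{4.1}$$
Up to the factor $c(a)$, we must estimate the integral of $e^{\kappa v}\Pi(v)$ for $\kappa=\lambda+1$, and its supremum for $\kappa=\lambda$. We treat both for any $\kappa\in\Lambda$.

*Case $\kappa>0$.* If $q=\infty$, both are infinite. Otherwise (4.1) gives
$$\sup e^{\kappa v}\Pi\asymp e^{\kappa q}\Pi(q),\qquad\int_p^qe^{\kappa v}\Pi\,dv\asymp e^{\kappa q}\Pi(q)\,(1-e^{p-q}).$$
The right sides lie in $\mathcal L_k$. The case $\kappa<0$ is symmetric.

*Case $\kappa=0$, with $p,q$ finite.* Let $v_0$ be the midpoint. Since $L_j$ is affine and positive, $L_j\le2L_j(v_0)$ on the interval and $L_j\ge L_j(v_0)/2$ on its middle half. So the supremum is $\asymp\Pi(v_0)\in\mathcal L_k$. The integral is
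$$\asymp(q-p)\Pi(v_0)\asymp(1-e^{p-q})\,(1+\log e^{q-p})\,\Pi(v_0)\in\mathcal L_{k+1}.$$

*Case $\kappa=0$, with $(p,q)$ unbounded.* The integral is infinite. The supremum is infinite unless all $\lambda_j=0$, in which case $\Pi$ does not depend on $v$. ∎

**Lemma 4.2.** *Let $\Phi\in\mathcal L_n$ be a function on $A\times(0,1)$.*

*(a) The limit $\lim_{\varepsilon\to0}\Phi(a,\varepsilon)$ exists and belongs to $\mathcal L_n$.*

*(b) The set $A$ has a finite partition into cells such that, on each cell, either $\Phi(a,\varepsilon)$ is eventually $0$, or it is eventually $\infty$, or*
$$\Phi(a,\varepsilon)\asymp\gamma(a)\,\varepsilon^s\log^k(1/\varepsilon)\qquad\text{for small }\varepsilon.$$
*Here $s\in\Lambda$, $k\in\{0,\dots,n\}$, and $\gamma>0$ is continuous. The threshold for $\varepsilon$ is uniform on compact subsets of the cell.*

*Proof.* Apply (F2) to every $f$ and $g_j$ occurring in $\Phi$. Choose a definable threshold below which each of them equals $0$, equals $\infty$, or is within a factor $2$ of its leading term, as appropriate. Pass to cells on which this threshold and all leading coefficients are continuous.

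Since $g_j\ge1$, its exponent is at most $0$. If it is negative, then $1+\log g_j\asymp\log(1/\varepsilon)$ for small $\varepsilon$, uniformly on compact sets. If it is zero, then $g_j\to c_j(a)\ge1$ and $1+\log g_j\asymp1+\log c_j(a)$. So every term has the form in (b). Keeping the dominant terms proves (b).

A term with $f\sim c\varepsilon^\lambda$ tends to $0$ if $\lambda>0$. It tends to $\infty$ if $\lambda<0$, or if $\lambda=0$ and some $g_j\to\infty$. Otherwise it tends to $c\prod_j(1+\log c_j)$. This proves (a). ∎

### The counting theorem

The next lemma takes the place of a doubling hypothesis.

**Lemma 4.3.** *Let $f:A\times[1,\infty)\to(0,\infty)$ and $Q:A\to[2,\infty)$ be definable. There is an integer $K$ such that for every $a$, some $j\in\{0,\dots,K\}$ satisfies*
$$f(a,Q^{j+1})\le Q^Kf(a,Q^j).$$

*Proof.* Apply (F3), obtaining $M$ cells. Their fibres over $a$ are convex. So four consecutive terms of $1,Q,\dots,Q^{3M}$ lie in one fibre. Let $\theta=\theta(a)$ and $\lambda$ be the centre and exponent of that cell.

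The intervals $(\frac34Q^j,\frac54Q^j)$ are pairwise disjoint, so at most one contains $\theta$. Hence two consecutive terms $r,Qr$ among the four satisfy $|r-\theta|\ge r/4$ and $|Qr-\theta|\ge Qr/4$. These two distances differ by at most $Qr$, so
$$\frac15\le\frac{|Qr-\theta|}{|r-\theta|}\le5Q.$$
Therefore $f(a,Qr)\le4(5Q)^{|\lambda|}f(a,r)$. Since $Q\ge2$, a large fixed $K$ works. ∎

**Theorem 4.4.** *Every definable family of weighted quasi-metric spaces with $\dim X_a\le n$ has a $Q$-estimate in $\mathcal L_n$, at any definable scale.*

*Proof.* We induct on $n$. By rescaling $d$ and using (R), we may take the scale to be $1$ and assume $X=X_a\subseteq(0,1)^n$. If $n=0$, then $X$ has at most one point and $P$ itself is definable.

Let $n\ge1$ and let $\pi$ be the first coordinate. Put
$$X_t=X\cap\pi^{-1}(t),\qquad I(x,r)=\pi(B(x,r)),\qquad\ell(x,r)=|I(x,r)|.$$
If $I(x,1)$ is infinite, then $0<\ell(x,r)\le1$ for all $r\ge1$. Apply Lemma 4.3 to $\ell$, with parameters $(a,x)$. Splitting $\omega$ into finitely many definable summands, we reduce to two cases. Balls are still taken in all of $X$.

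*Case 1: $I(x,1)$ is finite for all $x\in\operatorname{supp}\omega$.* These finite sets have uniformly bounded size. The hypotheses of Lemma 3.1 hold with counting measure and
$$r=\rho=1,\qquad p_x=\mathbf 1_{\{\pi(x)\}},\qquad q_z=\mathbf 1_{I(z,1)}.$$

*Case 2: for a fixed $j$ and $\rho=Q^j$, we have $0<\ell(x,Q\rho)\le Q^K\ell(x,\rho)$ for all $x\in\operatorname{supp}\omega$.* Use Lebesgue measure, $r=1$, and
$$p_x=\frac{\mathbf 1_{I(x,\rho)}}{\ell(x,\rho)},\qquad q_z=\frac{Q^K\,\mathbf 1_{I(z,Q\rho)}}{\ell(z,\rho)}.$$
Condition (i) is clear, and $\int q_z\le Q^{2K}$. Suppose $x,z\in\operatorname{supp}\omega$ and $d(x,z)\le1$. Then $B(x,\rho)\subseteq B(z,Q\rho)$ and $B(z,\rho)\subseteq B(x,Q\rho)$. Hence
$$I(x,\rho)\subseteq I(z,Q\rho),\qquad\ell(z,\rho)\le\ell(x,Q\rho)\le Q^K\ell(x,\rho).$$
So $p_x\le q_z$, which is condition (ii).

In both cases the $(X_t,\omega_t)$ form a definable family with parameters $(a,t)$ and dimension at most $n-1$. By induction it has a $Q$-estimate $W\in\mathcal L_{n-1}$ at scale $Q^2\rho$. By Corollary 3.2, $\int W\,d\mu$ is a $Q$-estimate for $(X,\omega)$. By Lemma 4.1, it is $\asymp$ to a function in $\mathcal L_n$. ∎

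### Proof of Theorem A, parts 1–3

Apply Theorem 4.4 with parameters $(a,\varepsilon)$, weight $1$ and scale $\varepsilon$. With (3.1), this proves part 1.

Multiplying $\varepsilon$ by a constant does not change the order of $\varepsilon^{-s}\log^k(1/\varepsilon)$. So Lemma 4.2(b) gives part 2 for $N$.

Next apply part 1 to the family $(B(x,R),d_a/R)$, obtaining $\Phi(a,x,R,\varepsilon)\in\mathcal L_n$. Then
$$Q^{-K}N^+(X_a,Q^K\varepsilon)\le\sup_{x,R}\Phi\le Q^KN^+(X_a,\varepsilon).$$
By repeated use of Lemma 4.1, the supremum is $\asymp$ to a function in $\mathcal L_n$. Lemma 4.2(b) gives part 2 for $N^+$. Part 3 for $\dim_M$ and $\dim_A$ follows.

For $\dim_L$, discard the one-point spaces and restrict to $R\le\operatorname{diam}X_a$. The displayed inequalities then hold with $N^-$ and $\inf_{x,R}\Phi$. Since balls are nonempty, we may replace $\Phi$ by $1+\Phi$.

Let $\Phi_0\ge1$ be the definable function obtained by deleting all logarithmic factors from $\Phi$. Let $g$ be the maximum of all the $g_j$. Put $F(a,\varepsilon)=\inf_{x,R}\Phi_0$, which is definable. Choose $(x,R)$ definably in $(a,\varepsilon)$ so that $\Phi_0\le2F$. Along this choice, $\log g=O_a(\log(1/\varepsilon))$ by polynomial boundedness. So for small $\varepsilon$,
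$$F\le\inf_{x,R}\Phi\le C_a\,F\log^n(1/\varepsilon).$$
Hence $\dim_LX_a=\lim\log F/\log(1/\varepsilon)$, and (F2) finishes the proof. ∎

## 5. Hausdorff dimension and measure

**Lemma 5.1.** *Let $\mathcal R$ be arbitrary. For a definable family of sets $Y_b\subseteq(0,1)^n$, there is a definable $v(b)\ge0$ such that, for every $\sigma\in(0,1)$,*
$$v(b)\le\operatorname{vol}Y_b\le(1-\sigma)^{-n}v(b)^\sigma.$$

*Proof.* The case $n=0$ is trivial. Let $w(b,t)$ be the function given by induction for the slices of $Y_b$, and put
$$v=\sup_{\lambda>0}\lambda\,|\{t\in(0,1):w(b,t)>\lambda\}|.$$
Markov's inequality gives $v\le\int_0^1w\le\operatorname{vol}Y_b$. The upper bound follows from Fubini's theorem and
$$\int_0^1w^\sigma\,dt\le\int_0^\infty\sigma\lambda^{\sigma-1}\min\{1,v/\lambda\}\,d\lambda=\frac{v^\sigma}{1-\sigma}.\qquad∎$$

For definable $X\subseteq(0,1)^n$, write $V(x,\varepsilon)=\operatorname{vol}B(x,\varepsilon)$. For nonempty $E\subseteq X$, write $E^\varepsilon=\bigcup_{x\in E}B(x,\varepsilon)$. With $\operatorname{vol}$ denoting outer measure, and whenever the denominators are positive,
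$$N(E,\varepsilon)\ge\frac{\operatorname{vol}E}{\sup_EV(\cdot,\varepsilon)},\qquad N(E,Q^2\varepsilon)\le\frac{\operatorname{vol}E^\varepsilon}{\inf_EV(\cdot,\varepsilon)}.\tag{5.1}$$
The first holds because a set of diameter at most $\varepsilon$ lies in the $\varepsilon$-ball about any of its points. The second follows from (3.1), because the $\varepsilon$-balls about a $Q\varepsilon$-separated set are disjoint.

### Proof of Theorem C

As in [MW], we use local volume exponents and the mass distribution principle. Both dimensions are finitely stable, and $\dim_H\le\dim_P$. We induct on $n=\dim X_a$, the case $n=0$ being trivial. By (R), assume $X=X_a$ is open in $(0,1)^n$.

Apply Lemma 5.1 to the balls and let $\sigma\to1$. This gives
$$\varphi(x):=\lim_{\varepsilon\to0}\frac{\log V(x,\varepsilon)}{\log\varepsilon}=\lim_{\varepsilon\to0}\frac{\log v(a,x,\varepsilon)}{\log\varepsilon}\in[0,\infty].$$
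By (F1), (F2) and monotonicity, the limit on the right exists, is definable in $(a,x)$, and lies in $\Lambda\cup\{\infty\}$. It takes finitely many values if $\mathcal R$ is polynomially bounded.

The same properties hold for
$$h=\operatorname{ess\,sup}\varphi=\inf\{s\ge0:\dim\{\varphi>s\}<n\}.$$
Let $Y=\{\varphi\le h\}$. The set $X\setminus Y$ is null, so induction applies to it. It remains to show $\dim_PY\le h\le\dim_HY$.

If $s>h$, then $Y$ is the union of the sets
$$\{x\in Y:V(x,\varepsilon)\ge\varepsilon^s\text{ for all }\varepsilon\le1/j\},\qquad j\ge1.$$
By (5.1), each has upper Minkowski dimension at most $s$. So $\dim_PY\le h$.

If $0<s<h$, then for some $j$ the set
$$Y'=\{x\in Y:V(x,\varepsilon)\le\varepsilon^s\text{ for all }\varepsilon\le1/j\}$$
has positive outer measure. Every subset of $Y'$ of diameter $\delta\le1/j$ has outer measure at most $\delta^s$. Hence $\mathcal H^s(Y')>0$, and $\dim_HY\ge h$. ∎

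### Proof of Theorem A, part 4

The statement passes to finite definable unions. Indeed, by Theorem C we may assume that each piece has constant Hausdorff dimension, and only the pieces of largest Hausdorff dimension contribute. We induct on $n$, the case $n=0$ being trivial. By (R), assume $X_a$ is open in $(0,1)^n$. By induction we may discard definable subsets of dimension less than $n$.

By Lemma 4.1, $V$ is $\asymp$ to a function of $(a,x,\varepsilon)$ in $\mathcal L_n$. Apply Lemma 4.2(b) with parameters $(a,x)$. It suffices to treat one cell with open fibres $U=U_a$. Balls are still taken in $X_a$.

On $U$, the function $V$ cannot be eventually zero, since then $\varphi=\infty$ on $U$ and $\dim_HX_a=\infty$. So for small $\varepsilon$, uniformly on compact subsets of $U$,
$$V(x,\varepsilon)\asymp\gamma(x)\,\varepsilon^s\log^k(1/\varepsilon),\tag{5.2}$$
with $\gamma>0$ continuous and $k\ge0$.

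*Step 1: $k=0$.* For a closed cube $E\subseteq U$, (5.1) and (5.2) show that $N(E,\varepsilon)$ has exact order $\varepsilon^{-s}\log^{-k}(1/\varepsilon)$. By part 2, the exponent of the logarithm is nonnegative. Hence $k=0$. Also $s>0$, because $V(x,\varepsilon)\to\operatorname{vol}\{x\}=0$.

*Step 2: topology.* Call $x\in U$ *regular* if $d(x,y)\to0$ as $|x-y|\to0$. By Step 1, for each $j$ the set $U$ is covered by countably many $d$-balls of radius $1/j$. These balls are definable, so their Euclidean boundaries are null. A point on none of these boundaries is regular.

So the nonregular points form a definable null set. Discarding its closure, we may assume that all points of $U$ are regular.

Now every sequence in a compact set $E\subseteq U$ has a subsequence that converges to a point of $E$ both in the Euclidean sense and with respect to $d$. This has two consequences:

- $\bigcap_\varepsilon E^\varepsilon=E$, so $\operatorname{vol}E^\varepsilon\to\operatorname{vol}E$ for definable compact $E$;
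- subsets of $E$ with small $d$-diameter have small Euclidean diameter.

*Step 3: comparison of measures.* Let $\nu=dx/\gamma(x)$ on $U$. Let $m^-(E)$ and $m^+(E)$ be the lower and upper limits of $\varepsilon^sN(E,\varepsilon)$. Clearly $\mathcal H^s(E)\le m^-(E)\le m^+(E)$. Below, $C$ denotes constants independent of $a$ and $E$.

Let $E\subseteq U$ be compact, and let $D\subseteq E$ have sufficiently small $d$-diameter $\delta$. By Step 2, $\gamma$ varies by a factor at most $2$ on $D$. By (5.2), the outer $\nu$-measure of $D$ is at most $C\delta^s$. Therefore
$$\nu(E)\le C\,\mathcal H^s(E).$$

If $E\subseteq U$ is a closed cube on which $\gamma$ varies by a factor at most $2$, then (5.1), (5.2) and Step 2 give
$$m^+(E)\le CQ^{2s}\nu(E)<\infty.$$

The set $U$ is a countable, locally finite union of such cubes with disjoint interiors. So $\mathcal H^s$ is nonzero and σ-finite on $U$, and $\dim_HU=s$. Moreover, by subadditivity, the four quantities
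$$\nu(U),\qquad\mathcal H^s(U),\qquad\sup_Em^-(E),\qquad\sup_Em^+(E)$$
agree up to a factor $CQ^{2s}$, where $E$ ranges over the compact subsets of $U$.

*Step 4: dependence on $a$.* For $\tau>0$, let $E_\tau$ be the set of points at Euclidean distance at least $\tau$ from $\mathbb R^n\setminus U$. These sets form a definable family of compact sets, and every compact subset of $U$ lies in one of them.

Let $\Phi(a,\tau,\varepsilon)\in\mathcal L_n$ be given by part 1 for the $E_\tau$, with $\Phi=0$ when $E_\tau$ is empty. Since $s\in\Lambda$, Lemma 4.2(a) shows that $\Psi_0(a,\tau)=\lim_{\varepsilon\to0}\varepsilon^s\Phi$ lies in $\mathcal L_n$. It satisfies
$$Q^{-K(1+s)}m^+(E_\tau)\le\Psi_0(a,\tau)\le Q^Km^-(E_\tau).$$
By Step 3, $\sup_\tau\Psi_0$ agrees with $\mathcal H^s(U)$ up to a fixed power of $Q$. By Lemma 4.1, it is $\asymp$ to a function in $\mathcal L_n$.

Finally, a function in $\mathcal L_n$ is finite exactly where all its coefficients $f$ are finite. This is a definable condition. ∎

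## 6. Exponentially bounded structures

By (F1) and Theorem A, it suffices to prove Theorem B when $\exp$ is definable. We assume this throughout the section.

Lemma 4.3 now fails. Instead, we first slice along the logarithm of the length of a projected ball, which makes that length almost constant. Iterating this reduces the loss to an iterated logarithm.

Let $\operatorname{lg}T=\log(1+T)$, and let $\operatorname{lg}_m$ be its $m$-th iterate. These functions are increasing and $1$-Lipschitz on $[0,\infty)$.

**Lemma 6.1.** *For a definable family of functions $w=w_a:[0,T(a)]\to[0,\infty]$, put $J(w)=\sup w+\int w$. For every $m$ there is a definable function $F_m(a)$ with*
$$2^{-m}F_m\le J(w)\le(1+\operatorname{lg}_mT)\,F_m.$$

*Proof.* For $m=0$ take $F_0=\sup w$. In the inductive step, the cases $\sup w\in\{0,\infty\}$ are trivial, so normalize $\sup w=1$. For $v\ge0$ put
$$\tilde w(v)=e^{-v}\big(1+|\{w>e^{-v}\}|\big).$$
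This function is definable, and $\int_0^\infty\tilde w=J(w)$. Markov's inequality gives $\tilde w\le J(w)$. Also $\int_{\operatorname{lg}T}^\infty\tilde w\le1=\tilde w(0)$.

So the restriction of $\tilde w$ to $[0,\operatorname{lg}T]$ satisfies $J(w)\le J(\tilde w)\le2J(w)$. Apply the inductive hypothesis to this restriction. ∎

**Proposition 6.2.** *Let $S:A\to[1,\infty)$ and $u_1,\dots,u_n:X_a\to[0,S(a)]$ be definable, uniformly in $a$. Suppose that $d(x,y)\le1$ whenever $|u_i(x)-u_i(y)|\le2$ for all $i$. Fix $m$, and put $\Theta=Q(1+\operatorname{lg}_mS)$. Then every definable weight has a definable $\Theta$-estimate at every definable scale $r\ge1$.*

*Proof.* We induct on $n$, for all families at once. If $n=0$, then $P(X,\omega,r)=\sup\omega$ for all $r\ge1$.

Let $n\ge1$. Consider definable functions $u:X_a\to[0,T]$, where $T=T(a)\le S(a)$ is definable. Call $u$ *good at scale $r$* if every definable weight on whose support $u$ has oscillation at most $2$ has a definable $\Theta$-estimate at scale $r$. Weights may depend on additional parameters. The inductive hypothesis, applied to the supports, shows that $u_n$ is good at every scale $r\ge1$.

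We will apply Lemma 3.1 with Lebesgue measure, with $p_x\le1$, and with the slices
$$X_t=\{x:|u(x)-t|\le1\}.$$
If $u$ is good at scale $Q^2\rho$, the weights $\omega_t$ have a definable $\Theta$-estimate $W$ at that scale. It vanishes for $t\notin[-1,T+1]$, where the slices are empty. Corollary 3.2 and Lemma 6.1 then give a definable $\Theta$-estimate for $\omega$ at scale $r$, because $1+\operatorname{lg}_m(T+2)\le\Theta^2$. So in each claim below we need only construct $p_x$ and $q_z$.

*Claim 1. If $u:X\to[0,T]$ is good at scale $Q^3r$, then some definable $u':X\to[0,\operatorname{lg}T]$ is good at scale $r$.*

Put $\rho=Qr$ and $I(x,R)=u(B(x,R))+[-1,1]$. Let $H(x)$ be the component of $I(x,\rho)$ containing $u(x)$, and let $\ell(x)\in[2,T+2]$ be its length. Define $u'=\log(\ell/2)$.

Suppose $u'$ has oscillation at most $2$ on $\operatorname{supp}\omega$. Put $p_x=\mathbf 1_{H(x)}/\ell(x)$. Then $p_x\le1$ and condition (i) holds.

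For $z\in\operatorname{supp}\omega$, choose one point $t_i$ in each component of $I(z,r)$. The number of these points is bounded by a constant $M$. Suppose $x\in\operatorname{supp}\omega$ and $d(x,z)\le r$. Then
$$u(x)\in I(z,r)\subseteq I(x,\rho),$$
so $H(x)$ contains some $t_i$. Also $e^{-2}\le\ell(x)/\ell(z)\le e^2$. Hence
$$p_x\le q_z:=\frac{e^2}{\ell(z)}\sum_i\mathbf 1_{[t_i-e^2\ell(z),\ t_i+e^2\ell(z)]},\qquad\int q_z\le2e^4M.$$
This is condition (ii), and Claim 1 follows.

*Claim 2. If $u:X\to[0,T]$ is good at scale $Q^2r$ and $T\le\operatorname{lg}_mS$, then every definable weight has a definable $\Theta$-estimate at scale $r$.*

Take $\rho=r$, $p_x=\frac12\mathbf 1_{[u(x)-1,u(x)+1]}$ and $q_z=\frac12\mathbf 1_{[-1,T+1]}$. Conditions (i) and (ii) hold with $C=\Theta$.

To finish, start from $u_n$ at scale $Q^{3m+2}r$. Apply Claim 1 $m$ times, and then Claim 2. ∎

**Proposition 6.3.** *For every definable family there is a definable $S:A\to[1,\infty)$ such that, for every $m$, the weight $1$ has a definable $Q(1+\operatorname{lg}_mS)$-estimate at scale $1$.*

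*Proof.* For a finite union we add the estimates and take the maximum of the functions $S$. We induct on $n=\dim X_a$, the case $n=0$ being trivial. By (R), assume $X\subseteq(0,1)^n$. For $\eta\in(0,1)$ put
$$Y_\eta=\{y\in X:y+[-\eta,\eta]^n\subseteq B(y,Q)\},\qquad Z_\eta=\bigcup_{y\in Y_\eta}B(y,Q).$$

Suppose $P(X,1,1)<\infty$. Then $X$ is a finite union of balls of radius $1$, each of diameter at most $Q$. Each such ball with nonempty interior meets $Y_\eta$ for small $\eta$, and so lies in $Z_\eta$. The other balls have dimension less than $n$. Thus $\dim(X\setminus Z_\eta)<n$ for some $\eta$.

Consequently, on the definable set of parameters for which no such $\eta$ exists, $\infty$ is an estimate. Elsewhere, choose such an $\eta=\eta(a)$ definably. Induction handles $X\setminus Z_\eta$.

Proposition 6.2 applies to $(Y_\eta,d/Q)$ with $u_i=2x_i/\eta$ and $S=2/\eta$. It gives an estimate for $(Y_\eta,d)$ at scale $Q$. For $r\ge Q$, (3.2) and the inclusion $Y_\eta\subseteq Z_\eta$ give
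$$P(Z_\eta,1,Q^2r)\le P(Y_\eta,1,r)\le P(Z_\eta,1,r).$$
So the same function is an estimate for $Z_\eta$ at scale $1$. The choice of $\eta$, and hence of $S$, does not depend on $m$. ∎

### Proof of Theorem B

Apply Proposition 6.3 to the family $(X_a,d_a/\varepsilon)$, obtaining $S(a,\varepsilon)$. We first find a single $m$ such that, for every $a$,
$$\operatorname{lg}_mS(a,\varepsilon)=O_a(\log(1/\varepsilon)).\tag{6.1}$$

By cell decomposition, we may assume that $A$ is a cell and that $S$ is continuous on $\{0<\varepsilon<\delta(a)\}$, with $\delta>0$ continuous and definable. Identify $A$ with $(0,1)^l$ by a definable homeomorphism. For small $\varepsilon$ put
$$G(\varepsilon)=\max\{S(a,\varepsilon):a\in[\varepsilon,1-\varepsilon]^l,\ \delta(a)\ge2\varepsilon\}.$$
This is definable, and finite by compactness. For each fixed $a$, we have $S(a,\varepsilon)\le G(\varepsilon)$ for small $\varepsilon$. By exponential boundedness, $G(\varepsilon)$ is eventually at most the $j$-th iterated exponential of $1/\varepsilon$, for some $j$. So (6.1) holds with $m=j+1$.

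Let $\Phi(a,\varepsilon)$ be the definable estimate for this $m$. By (3.1),
$$N(X_a,Q^{K+1}\varepsilon)\le\Theta^K\Phi(a,\varepsilon)\le\Theta^{2K}N(X_a,\varepsilon),\qquad\Theta=O_a(\log(1/\varepsilon)).$$
The limit of $\log\Phi(a,\varepsilon)/\log(1/\varepsilon)$ exists by monotonicity and is definable in $a$. By these inequalities, it equals both the upper and the lower Minkowski dimension of $X_a$. ∎

## 7. An application and examples

Sub-Riemannian distances of analytic structures need not be subanalytic. They are, however, comparable to subanalytic quasi-metrics, so our results apply to arbitrary subanalytic subsets, with no regularity assumption.

**Corollary 7.1.** *Equip a connected open set $\Omega\subseteq\mathbb R^n$ with the Carnot–Carathéodory distance of finitely many bracket-generating real-analytic vector fields. Let $X$ be a nonempty subanalytic set with compact closure in $\Omega$. Then*
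$$N(X,\varepsilon)\asymp\varepsilon^{-s}\log^k(1/\varepsilon)\qquad(\varepsilon\to0)$$
*for some $s\in\mathbb Q$ and some integer $0\le k\le\dim X$. The Hausdorff, packing, Minkowski, Assouad and lower dimensions of $X$ are rational. The Hausdorff measure of $X$ in its Hausdorff dimension is nonzero and σ-finite.*

*Proof.* Let $Y_1,\dots,Y_q$ be all iterated brackets up to a length at which they span the tangent space near $\overline X$. Let $w_j$ be the length of $Y_j$. For a small fixed $\delta_0$, put
$$d(x,y)=\inf\Big(\{\delta_0\}\cup\Big\{\delta\in(0,\delta_0):y=\exp\big(\textstyle\sum_jc_jY_j\big)x\text{ for some }|c_j|\le\delta^{w_j}\Big\}\Big).$$
On $X$, this function is symmetric and definable in $\mathbb R_{\mathrm{an}}$.

Nagel, Stein and Wainger [NSW, Theorems 1–4] show that $d$ is locally comparable to the Carnot–Carathéodory distance, and that volumes of small balls are doubling on compact sets. By compactness, the two distances are comparable on $X$. So $d$ is a quasi-metric, and all five dimensions are finite. Now apply Theorems A and C to $\mathbb R_{\mathrm{an}}$, which is polynomially bounded with $\Lambda=\mathbb Q$. ∎

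**Example 7.2 (the dimensions differ).** Take the vector fields $\partial_x$ and $x^3\partial_y$, and the triangle $X=\{0\le y\le x\le1\}$. A ball of radius $r$ about $(x,y)$ is comparable to a box with sides $r$ and $r(|x|+r)^3$.

Away from the origin the metric on $X$ is locally bi-Lipschitz to the Euclidean one, so $\dim_HX=2$. Counting boxes in vertical strips of width $\varepsilon$ gives
$$N(X,\varepsilon)\asymp\sum_{1\le j\le1/\varepsilon}\frac{j\varepsilon}{j^3\varepsilon^4}\asymp\varepsilon^{-3}.$$
So $\dim_MX=3$. The same count covers any ball of radius $R$ by $O((R/r)^4)$ balls of radius $r$. This order is attained by the segment $\{R^4\}\times[0,R^4]$ with $r=R^2$. So $\dim_AX=4$.

**Example 7.3 (the bound on $k$ is sharp).** On $(0,1]$, consider the metric
$$\delta(x,y)=\frac{|x-y|}{\max\{x,y\}}=1-e^{-|\log x-\log y|}.$$
Put $d(x,y)=\min\{\delta(x,y),\,x+y\}$ and $d(0,y)=y$. Since $\delta(x,y)\ge|x-y|$, this is a semialgebraic metric on $[0,1]$. It is compact and has Hausdorff dimension $1$.

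The interval $[0,\varepsilon/2]$ has diameter at most $\varepsilon$. On $(\varepsilon/2,1]$, the conditions $d\le\varepsilon$ and $\delta\le\varepsilon$ are equivalent. Hence $N([0,1],\varepsilon)\asymp\varepsilon^{-1}\log(1/\varepsilon)$. The $n$-th Cartesian power, with the maximum metric, has covering numbers of order $\varepsilon^{-n}\log^n(1/\varepsilon)$.

**Example 7.4 (polynomial boundedness is necessary).** If $\mathcal R$ is not polynomially bounded, then $g(t)=t\sqrt{1+\log(1/t)}$, with $g(0)=0$, is definable. It is increasing and subadditive on $[0,1]$, so $g(|x-y|)$ is a metric there.

Its covering numbers have order $\varepsilon^{-1}\log^{1/2}(1/\varepsilon)$, and its Hausdorff dimension is $1$. Since $g(t)/t\to\infty$ as $t\to0$, every set of positive outer Lebesgue measure has infinite $\mathcal H^1$-measure. So $\mathcal H^1$ is not σ-finite. Thus each of parts 2 and 4 of Theorem A characterizes polynomial boundedness.
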